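\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\MM}{{\rm MM}}
\newcommand{\DM}{{\rm DM}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{\bf MURRE DECOMPOSITIONS AND NORI MOTIVES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

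\begin{abstract}
Murre's conjecture on the decomposition of the diagonal is a consequence of
Beilinson's conjectures on mixed motives. We prove a converse. Over a subfield
of $\C$, Murre's conjecture and the Lefschetz standard conjecture both hold if
and only if the realization functor identifies Chow motives with the pure
complexes of Nori motives. No vanishing conjecture for higher $K$-groups is
needed. Assuming only the Lefschetz standard conjecture, we show that the cycle
map to Nori's motivic cohomology is surjective and that its kernel is the last
step of S.~Saito's filtration. Finally we show that the two conjectures over
$\Q$ imply them over $\C$.\\
{\bf Key Words:} Chow groups, Chow motive, Nori motive, Bloch--Beilinson
filtration, weight complex.
\end{abstract}
\parindent=0pt
\parskip=4pt

\section{Introduction}

We fix a subfield $k\subset\C$. Chow groups, motives and singular cohomology
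are taken with rational coefficients. Let $\cM$ be the category of {\bf Chow
motives} over $k$. Its objects are the direct summands of the motives
$h(X)\tw j$, with $X$ smooth projective and $j$ an integer. We write
$CH(M):=\Hom(\one,M)$, so that
$$CH(h(X)\tw j)=CH^j(X),\qquad H^i(h(X)\tw j)=H^{i+2j}(X)(j).$$

\begin{definition}
A {\bf Murre decomposition} of a smooth projective variety $X$ of dimension
$d$ consists of cycles $p_0,\dots,p_{2d}\in CH^d(X\times X)$ such that:\\
(1) the $p_i$ are mutually orthogonal idempotents;\\
(2) their sum is the diagonal;\\
(3) $p_i$ acts on $H^*(X)$ as the projection to $H^i(X)$;\\
(4) $p_i$ annihilates $CH^j(X)$ unless $j\le i\le 2j$;\\
(5) the subspaces $\bigoplus_{i\le 2j-\nu}p_iCH^j(X)$, $\nu\ge0$, are the same
for all choices of the $p_i$;\\
(6) for $\nu=1$ this subspace consists of the homologically trivial cycles.
\end{definition}

We consider the following conjectures of Murre (\cite{Mu}) and Grothendieck.

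{\bf Conjecture $M(k)$:} {\sl All smooth projective varieties over $k$ have a
Murre decomposition.}

{\bf Conjecture $B(k)$:} {\sl For all smooth projective varieties over $k$, the
inverses of the hard Lefschetz isomorphisms are induced by algebraic cycles.}

The second one is the Lefschetz standard conjecture, and it follows from the
Hodge conjecture. The first one has been studied for special classes of
varieties, for instance for uniruled 3-folds by P.~L.~del Angel and
S.~M\"uller-Stach \cite{AM}. One of its classical consequences, Bloch's
conjecture for surfaces with $p_g=0$, is proved in the recent preprint
\cite{OAI}.

The reason to expect Murre decompositions is {\bf Beilinson's formula}
(\cite{Be1})
$$\Gr^\nu CH^j(X)\cong\Ext^\nu_{\MM}(\Q,H^{2j-\nu}(X)(j)),$$
in which $\MM$ should be the abelian category of mixed motives. U.~Jannsen
\cite{J2} distinguished several versions of Beilinson's conjecture. He proved
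that $M(k)$ is equivalent to the weakest one, which asks for a filtration and
does not mention mixed motives. It is natural to ask whether projectors can
also give back the formula.

We answer this for Nori's category of mixed motives (\cite{HM}), denoted by
$\MM$ from now on. Call $K\in D^b(\MM)$ a {\bf pure complex} if $H^i(K)$ is
pure of weight $i$ for every $i$, and let $\cP$ be the category of pure
complexes. There is a realization functor $R:\cM\to\cP$, and hence a
{\bf cycle map}
$$cl:CH^j(X)\longrightarrow \Hom_{D^b(\MM)}(\Q,Rh(X)(j)[2j]).$$

\begin{thm}\label{A}
The following are equivalent:\\
a) $M(k)$ and $B(k)$ hold.\\
b) The map $cl$ is bijective for all smooth projective $X$ over $k$ and all
$j$.\\
c) The functor $R:\cM\to\cP$ is an equivalence of categories.\\
In this case the filtration in (5) satisfies Beilinson's formula in Nori's
category.
\end{thm}

This comes from a more precise result, in which $M(k)$ is not assumed. Let
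$F^\nu CH^j(X)$ be the filtration of S.~Saito \cite{SS}, see definition
\ref{saito}. It exists unconditionally, but is not known to be separated.

\begin{thm}\label{B}
Assume $B(k)$. Then for every smooth projective $X$ over $k$ the map $cl$ is
surjective with kernel $F^{j+1}CH^j(X)=\bigcap_\nu F^\nu CH^j(X)$. For all
$\nu\ge 0$ it induces isomorphisms
$$\Gr_F^\nu CH^j(X)\cong\Ext^\nu_{\MM}(\Q,H^{2j-\nu}(X)(j)).$$
\end{thm}

\begin{thm}\label{C}
If the conditions of theorem \ref{A} hold for one subfield of $\C$, then they
hold for all of them. In particular $M(\Q)$ and $B(\Q)$ imply $M(\C)$.
\end{thm}

These are relations between conjectures. We do not prove $M(k)$ or $B(k)$.

In \cite{AM} it is asked that $F^2$ be the kernel of the cycle map to Deligne
cohomology. Under $B(k)$, corollary \ref{AJ} turns this into a statement about
the Hodge realization of Nori motives in which no cycles occur. For a complex
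uniruled 3-fold $X$, with Abel--Jacobi map $\psi$, theorem \ref{B} and the
projectors of \cite{AM} give under $B(\C)$ the following values of
$\Ext^\nu_{\MM}(\Q,H^{2j-\nu}(X)(j))$, all groups being tensored with $\Q$:
\[
\begin{tabular}{|l|c|c|c|c|}\hline
 & $\nu=0$ & $\nu=1$ & $\nu=2$ & $\nu\ge3$\\ \hline
$j=1$ & ${\rm NS}(X)$ & ${\rm Pic}^0(X)$ & $0$ & $0$\\ \hline
$j=2$ & $H^{2,2}(X,\Q)$ & ${\rm Im}(\psi)$ & $\Ker(\psi)/F^3$ & $0$\\ \hline
$j=3$ & $\Q$ & ${\rm Alb}(X)$ & $\Ker(alb_X)/F^4$ & $0$\\ \hline
\end{tabular}
\]

The closest earlier results are the following. M.~Saito showed that the Hodge
conjecture makes the cycle map for mixed Hodge modules of geometric origin
surjective (see \cite{MS}). The surjectivity in theorem \ref{B} is the analogue
of his theorem, and the main new point is the description of the kernel.
M.~Hanamura \cite{Han} constructed a motivic $t$-structure from the standard
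conjectures, Murre's conjecture and a vanishing conjecture of
Beilinson--Soul\'e type for higher Chow groups. S.~Tubach \cite{Tu} proved that
the existence of motivic $t$-structures forces Voevodsky's category to be
$D^b(\MM)$.

Like Tubach, we use the universal property of $\MM$. However, we apply it to a
homotopy category of complexes of Chow motives. Higher Chow groups are
invisible there, and a $t$-structure exists without any hypothesis on them. In
this way we obtain a functor from $D^b(\MM)$ back to complexes of Chow motives,
modulo the last step of Saito's filtration. Nori's cellular filtrations then
show that this functor detects every cycle.

\section{\bf Projectors modulo Saito's filtration}

Let $\DM$ be Voevodsky's category of geometric motives over $k$. We regard
$\DM$, $D:=D^b(\MM)$ and all homotopy categories of complexes as stable
$\infty$-categories. For any variety $X$ let $h(X)\in\DM$ be the dual of its
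motive. For a closed subvariety $Y$ let $h(X,Y)$ be the fiber of
$h(X)\to h(Y)$. We put $\tw j=(j)[2j]$. Then $\cM$ is a full subcategory of the
homotopy category of $\DM$. We will use the following known facts.

\begin{thm}\label{nori}
a) {\rm (\cite{CG}, \cite{Har})} There is an exact symmetric monoidal functor
$R:\DM\to D$ which lifts the Betti realization and commutes with twists, such
that $H^iRh(X)$ is the Nori motive $H^i(X)$. The Betti realization of $\MM$ is
exact and faithful.\\
b) {\rm (\cite{Hu}, \cite{IM})} Let $A(\DM)$ be Freyd's abelian category, the
target of the universal homological functor on $\DM$. The exact functor
$A(\DM)\to\MM$ induced by $H^0R$ identifies $\MM$ with the quotient of $A(\DM)$
by its kernel.\\
c) {\rm (\cite{Ar}, \cite[\S10.2]{HM})} The objects of $\MM$ have a finite,
functorial and exact weight filtration $W$. The pure objects are semisimple,
and their direct sums form Andr\'e's category of motives {\rm(\cite{An})}. In
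particular every simple object is a summand of some $H^i(X)(j)$ with $X$ smooth
projective, and this motive has weight $i-2j$.\\
d) {\rm (Basic lemma, \cite[\S2.5]{HM})} If $U$ is affine of dimension $n$,
every closed subvariety of dimension $<n$ lies in a closed subvariety $Y$ of
dimension $<n$ with $H^i(U,Y)=0$ for $i\ne n$.
\end{thm}

We write $H^i(M):=H^iR(M)$. Under $B(k)$ Andr\'e's motivated cycles are
algebraic. In that case c) shows that
\begin{equation}\label{full}
\Hom_{\cM}(M,N)\longrightarrow\bigoplus_i\Hom_{\MM}(H^i(M),H^i(N))
\quad\mbox{is surjective.}
\end{equation}
The next lemma is standard.

\begin{lemma}\label{ext}
Let $A\in\MM$ be pure of weight $a$ and let $A'\in\MM$ have weights $\ge b$.
Then $\Ext^n(A,A')=0$ for $n>a-b$.
\end{lemma}
\dem We use induction on $n$, the case $n\le0$ being clear. We may assume that
$A'$ is pure of weight $b$. A class $x\in\Ext^n(A,A')$ with $n\ge1$ is killed
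by some monomorphism $A'\to E$. Divide $E$ first by $W_{b-1}E$ and then by a
complement of $A'$ in $W_bE$. Now $E/A'$ has weights $\ge b+1$, and $x$ comes
from $\Ext^{n-1}(A,E/A')=0$. \qed

It follows that every pure complex $K$ is isomorphic to
$\bigoplus H^i(K)[-i]$, and that $\Hom(K,K'[n])=0$ for $K,K'\in\cP$ and $n>0$.

\begin{definition}\label{saito}
A {\bf motivic filtration} is a family of filtrations
$CH(M)=G^0\supset G^1\supset\cdots$, for $M\in\cM$, which is respected by all
morphisms and has the following property: if $\gamma:N\to M$ satisfies
$H^{-\nu}(\gamma)=0$, then $\gamma(G^\nu CH(N))\subset G^{\nu+1}CH(M)$.\\
{\bf Saito's filtration} is defined by $F^0CH(M)=CH(M)$ and
$$F^{\nu+1}CH(M):=\sum\gamma(F^\nu CH(N)),$$
where the sum runs over all $\gamma:N\to M$ with $H^{-\nu}(\gamma)=0$.
\end{definition}

This form of the definition is the one of \cite{CH}. By induction on $\nu$ one
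sees that $F$ is a motivic filtration and is contained in every other one. The
subspace $F^1$ consists of the homologically trivial cycles. For any motivic
filtration one has $G^\nu CH(M)=G^{\nu+1}CH(M)$ as soon as $H^{-\nu}(M)=0$. So
the filtration is constant for large $\nu$, and we call its last step
$G^\infty$.

\begin{lemma}\label{proj}
Let $G$ be a motivic filtration. Suppose that endomorphisms $\pi_i$ of $M$
induce the projections to $H^i(M)$ and act on $C:=CH(M)/G^\infty$ as orthogonal
idempotents with sum $1$. Then
$G^\nu/G^\infty=\bigoplus_{i\le-\nu}\pi_iC$ for all $\nu\ge0$.
\end{lemma}
\dem We have $\pi_i(G^\mu)\subset G^{\mu+1}$ for $\mu\ne-i$. If $i\le-\nu$,
then $\pi_i^\nu$ maps $G^0$ into $G^\nu$. If $i>-\nu$, then a high power of
$\pi_i$ maps $G^\nu$ into $G^\infty$. \qed

For $M\in\DM$ let $L^\nu\subset\Hom(\Q,RM)$ be the image of
$\Hom(\Q,\tau_{\le-\nu}RM)$. This is a finite filtration which starts with the
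whole group for $\nu=0$. A morphism $\gamma$ with $H^{-\nu}(\gamma)=0$ maps
$L^\nu$ into $L^{\nu+1}$. If $M\in\cM$, then $RM$ is pure and therefore split,
so that
\begin{equation}\label{leray}
\Gr_L^\nu\Hom(\Q,RM)=\Ext^\nu(\Q,H^{-\nu}(M)).
\end{equation}
The preimages $R^{-1}L^\nu\subset CH(M)$ form a motivic filtration. Hence
$R(F^\nu)\subset L^\nu$ and $R(F^\infty)=0$.

We filter $\Hom(M,N)=CH(M^\vee\otimes N)$ by $F$. Composition with a fixed
morphism, on either side, is induced by a morphism of motives. Therefore
$F^\infty$ is an ideal in $\cM$. Let $\cQ$ be the idempotent completion of
$\cM/F^\infty$. As $R$ is monoidal, it kills this ideal and induces a functor
$$\rho:\cQ\longrightarrow\cP .$$
We call an object $S$ of $\cQ$ or $\cP$ {\bf simple of weight} $w(S)=a$, if
$H^a(S)$ is a simple Nori motive and $H^i(S)=0$ for $i\ne a$. The following
proposition is essentially due to S.~Saito and Jannsen.

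\begin{prop}\label{simple}
Assume $B(k)$, and let $\cC$ be $\cQ$ or $\cP$. Then:\\
a) Every object of $\cC$ is a finite direct sum of simple ones.\\
b) Taking cohomology gives a bijection between the isomorphism classes of
simple objects of $\cC$ and those of $\MM$.\\
c) Let $S,S'$ be simple. If $w(S)<w(S')$, then $\Hom(S,S')=0$. If
$w(S)=w(S')$, then every nonzero morphism $S\to S'$ is invertible.
\end{prop}
\dem For $\cP$ this is clear, because pure complexes split.

Let $\gamma$ be a homologically trivial endomorphism of $M\in\cM$. Composition
with $\gamma$ is induced by the homologically trivial endomorphism
$1\otimes\gamma$ of $M^\vee\otimes M$. So a product of $n$ such endomorphisms
lies in $F^n$. Together with (\ref{full}) this shows that cohomology is a full
functor on $\cQ$, whose kernel on each endomorphism ring is nilpotent. Thus
systems of orthogonal idempotents lift to $\cQ$, and a morphism of $\cQ$ is
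invertible if it is invertible in cohomology. With theorem \ref{nori} c) we
obtain a) and b).

For c) it is now enough to show that a homologically trivial $f:S\to S'$
vanishes if $w(S)\le w(S')$. Write $S=(M,p)$ and $S'=(N,q)$, and represent
$p,q,f$ by morphisms of $\cM$. In cohomology, the image of the endomorphism
$e=p^\vee\otimes q$ of $M^\vee\otimes N$ lies in degree $w(S')-w(S)\ge0$. Hence
$H^{-\nu}(e)=0$ for all $\nu\ge1$. Since $f\in F^1$ we get $e^n(f)\in F^{n+1}$.
But $e^n(f)\equiv f$ modulo $F^\infty$, so $f\in F^\infty$. \qed

\begin{lemma}\label{length}
Assume $B(k)$. Then $F^{j+1}CH^j(X)=F^\infty CH^j(X)$.
\end{lemma}
\dem We may assume $X$ connected and $j\le\dim X$. Let $j<\nu\le2j$ and let
$\iota:Y\to X$ be a smooth linear section of dimension $2j-\nu<j$. Then
$\iota^*$ is injective on $H^{2j-\nu}(X)$. By semisimplicity and (\ref{full})
it has a left inverse induced by a correspondence $\sigma$. The endomorphism
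$1-\sigma\iota^*$ of $h(X)\tw j$ is zero on $H^{-\nu}$. It is the identity on
$CH^j(X)$, as $CH^j(Y)=0$. Therefore $F^\nu=F^{\nu+1}$. \qed

\section{\bf Complexes of Chow motives}

In this section we assume $B(k)$. Let $\cC$ be $\cQ$ or $\cP$, and let
$K^b(\cC)$ be the category of bounded complexes over the additive category
$\cC$, up to homotopy. For a simple $S$ let $\widetilde S:=S[w(S)]$ be the
complex with the single term $S$ in degree $-w(S)$.

\begin{lemma}\label{t}
There is a bounded $t$-structure on $K^b(\cC)$ whose heart consists of the
iterated extensions of the objects $\widetilde S$. These objects are simple in
the heart.
\end{lemma}
\dem This is the usual argument, as for mixed Tate motives in \cite{Le}. The
group $\Hom(\widetilde S,\widetilde S'[n])$ equals $\Hom(S,S')$ if
$n=w(S)-w(S')$, and is zero otherwise. By proposition \ref{simple} c) it
vanishes for $n<0$, and for $n=0$ its nonzero elements are invertible.

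By proposition \ref{simple} a), every complex has a finite filtration with
successive cones $\widetilde S_1[n_1],\dots,\widetilde S_r[n_r]$. If
$n_i<n_{i+1}$, then the connecting morphism
$\widetilde S_{i+1}[n_{i+1}]\to\widetilde S_i[n_i+1]$ is zero or invertible.
Accordingly we can exchange these two terms or cancel them. So we can arrange
that $n_1\ge\dots\ge n_r$.

Let $K^{\le0}$ and $K^{\ge0}$ consist of the iterated extensions of the
$\widetilde S[n]$ with $n\ge0$ and $n\le0$ respectively. Then
$\Hom(K^{\le0},K^{\ge0}[-1])=0$, and the ordered filtrations provide the
truncation triangles. They also give the description of the heart. A nonzero
subobject of $\widetilde S$ contains some $\widetilde S'$, and the inclusion
$\widetilde S'\to\widetilde S$ is invertible. \qed

Denote the hearts by $\cA\subset K^b(\cQ)$ and $\cB\subset K^b(\cP)$.

We recall some facts on weight structures. By \cite{Bo}, $\cM$ is the heart of
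a bounded weight structure on $\DM$. The category $\cP$ generates $D$, is closed
under summands, and has no positive extensions by lemma \ref{ext}. So it is the
heart of a bounded weight structure on $D$ (\cite[thm.~4.3.2]{Bo}), and $R$ is
weight exact. A stable $\infty$-category with a bounded weight structure has an
exact {\bf weight complex functor} to $K^b(\cC)$, where $\cC$ is the homotopy
category of the heart. On the heart it is the obvious functor, and it commutes
with weight exact functors (\cite[cor.~3.5]{So}). Composing with
$K^b(\cM)\to K^b(\cQ)$ we get a diagram of exact functors, commutative up to
isomorphism:
$$\begin{array}{ccc}
\DM&\stackrel{u}{\longrightarrow}&K^b(\cQ)\\
{\scriptstyle R}\downarrow\ &&\ \downarrow{\scriptstyle\rho}\\
D&\stackrel{v}{\longrightarrow}&K^b(\cP).
\end{array}$$
The functor $\rho$ sends $\widetilde S$ to $\widetilde{\rho S}$. The functor
$v$ sends a simple Nori motive $A$ of weight $a$ to $\widetilde S$, where
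$S=A[-a]\in\cP$. Hence $\rho$ and $v$ are $t$-exact, and the exact functors
$\rho:\cA\to\cB$ and $v:\MM\to\cB$ preserve lengths. In particular they kill no
nonzero object.

The {\bf main construction} is the following diagonal in this square.

\begin{prop}\label{key}
There is a $t$-exact functor $\Phi:D\to K^b(\cQ)$ such that\\
a) $\rho\circ\Phi\cong v$,\\
b) $H^0\circ\Phi\circ R\cong H^0\circ u$ as functors $\DM\to\cA$.
\end{prop}
\dem The homological functors $H^0u$ and $H^0R$ induce exact functors
$$\alpha:A(\DM)\to\cA,\qquad\beta:A(\DM)\to\MM .$$
By $t$-exactness of $\rho$ and $v$ we have $\rho\alpha\cong v\beta$. Since
$\rho$ and $v$ kill no nonzero object, $\alpha$ and $\beta$ have the same
kernel. By theorem \ref{nori} b) there is an exact functor $\Phi:\MM\to\cA$
with $\Phi\beta\cong\alpha$. As $\beta$ is a localization, the isomorphism
$\rho\Phi\beta\cong v\beta$ descends to an isomorphism $\rho\Phi\cong v$ on
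$\MM$.

By \cite[cor.~7.4.12]{BCKW}, restriction is an equivalence from the exact
functors of $D^b(\MM)$ into a stable $\infty$-category to the additive functors
on $\MM$ which send short exact sequences to fiber sequences. So $\Phi$ extends
to $D$, and so does the isomorphism $\rho\Phi\cong v$. The extension maps heart
to heart and is therefore $t$-exact. Now b) follows from
$\Phi\beta\cong\alpha$. \qed

\begin{cor}\label{surj}
The functor $\rho:\cQ\to\cP$ is full and essentially surjective.
\end{cor}
\dem Essential surjectivity follows from proposition \ref{simple}. Let
$S\in\cQ$ be simple and write $\rho S=A[-a]$. The object $\rho\Phi(A)\cong v(A)$
has length one, so $\Phi(A)\cong\widetilde S'$ for a simple $S'$ with
$\rho S'\cong\rho S$. By proposition \ref{simple} b) we get
$\Phi(\rho S)\cong S$. Hence every object of $\cQ$ is isomorphic to $\Phi(K)$
for some $K\in\cP$. For $K,K'\in\cP$ the composition
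$$\Hom(K,K')\to\Hom(\Phi K,\Phi K')\to\Hom(\rho\Phi K,\rho\Phi K')$$
is bijective, because $\rho\Phi\cong v$. So the second map is surjective. \qed

Proposition \ref{key} b) compares $\Phi R$ and $u$ only after taking
cohomology. For morphisms of varieties one can do better.

\begin{lemma}\label{cell}
Let $f:X\to Y$ be a morphism of smooth projective varieties and let
$\varphi=f^*:h(Y)\tw j\to h(X)\tw j$. Then the arrows $\Phi R(\varphi)$ and
$u(\varphi)$ are isomorphic in $K^b(\cQ)$.
\end{lemma}
\dem By Jouanolou's trick there are torsors under vector bundles $U\to X$ and
$V\to Y$ with $U$ and $V$ affine. They induce isomorphisms of motives, and $f$
lifts to $g:U\to V$ because $U$ is affine. After a shift, it is enough to treat
$g^*:h(V)(j)\to h(U)(j)$.

Let $n\ge\dim U,\dim V$. By theorem \ref{nori} d) and descending induction
there are closed subvarieties
$\emptyset=U_{-1}\subset U_0\subset\dots\subset U_n=U$ with $\dim U_i\le i$ and
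$H^l(U_i,U_{i-1})=0$ for $l\ne i$. In the same way we find such a filtration of
$V$ with $g(U_i)\subset V_i$. Filter $h(U)(j)$ by the objects
$h(U,U_{i-1})(j)$, and $h(V)(j)$ likewise. Then $g^*$ is a morphism of filtered
objects of $\DM$. The graded pieces of $h(U)(j)$ are the
${\rm gr}^i=h(U_i,U_{i-1})(j)$.

Let $E$ be one of the functors $\Phi R$ and $u$. We have
$R({\rm gr}^i)\in\MM[-i]$, so proposition \ref{key} gives
$E({\rm gr}^i)\in\cA[-i]$. The finitely filtered objects of $K^b(\cQ)$ whose
$i$-th graded piece lies in $\cA[-i]$ for all $i$ form a category equivalent to
that of bounded complexes over $\cA$ (\cite[3.1.8]{BBD},
\cite[appendix]{Be2}). The complex attached to $E(h(U)(j))$ has the terms
$H^0E({\rm gr}^i[i])$. Its differentials are obtained by applying $H^0E$ to the
connecting morphisms ${\rm gr}^i[i]\to{\rm gr}^{i+1}[i+1]$ of $\DM$. The same
holds for $V$, and the chain map attached to $E(g^*)$ is obtained by applying
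$H^0E$ to the graded pieces of $g^*$.

So this chain map depends only on the functor $H^0E$. By proposition \ref{key}
b), the two choices of $E$ give isomorphic chain maps, and hence isomorphic
arrows of filtered objects. Now forget the filtrations. \qed

\section{\bf Murre decompositions and Beilinson's formula}

\begin{thm}\label{equiv}
Assume $B(k)$. Then $\rho:\cQ\to\cP$ is an equivalence of categories.
\end{thm}
\dem By corollary \ref{surj} only faithfulness remains. Since $R$ is monoidal,
it suffices to prove the following: if $X$ is smooth, projective and connected
and $z\in CH^j(X)$ satisfies $cl(z)=0$, then $z\in F^\infty$.

The Chern character maps $K_0(X)\otimes\Q$ onto $CH^*(X)$, and $K_0(X)$ is
spanned by globally generated bundles. Hence there are a product $Y$ of
Grassmannians and a morphism $f:X\to Y$ such that $z=f^*y$ with
$y\in T:=CH^j(Y)$. The space $T$ is finite dimensional and injects into
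cohomology. Let $\varphi$ be as in lemma \ref{cell} and put
\begin{align*}
T_1&:=\{t\in T\mid f^*t\in F^\infty\},\\
T_2&:=\{t\in T\mid cl(f^*t)=0\},\\
T_3&:=\{t\in\Hom(\Phi R\one,\Phi R(h(Y)\tw j))\mid\Phi R(\varphi)\circ t=0\}.
\end{align*}
We know that $T_1\subset T_2$.

Since $F^\infty CH^j(Y)=0$, the space $T_1$ is the kernel of composition with
$u(\varphi)$ on $\Hom(u\one,u(h(Y)\tw j))=T$. By proposition \ref{key} b) we
have $\Phi R\one\cong u\one$. Lemma \ref{cell} therefore gives an isomorphism
of vector spaces $T_3\cong T_1$.

The functor $\Phi R$ maps $T_2$ into $T_3$. This map is injective. Indeed $R$
is injective on $T$, and $\Phi$ is faithful on $\cP$ by proposition \ref{key}
a). Thus $\dim T_2\le\dim T_3=\dim T_1$, and so $T_1=T_2$. As $y\in T_2$, we
conclude that $z\in F^\infty$. \qed

{\bf Proof of theorem \ref{B}.} By theorem \ref{equiv} the map $cl$ is
surjective with kernel $F^\infty$, which equals $F^{j+1}$ by lemma
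\ref{length}. So the motivic filtrations $F$ and $R^{-1}L$ have the same last
step. By proposition \ref{simple}, the K\"unneth projectors of $h(X)\tw j$ lift
to orthogonal idempotents with sum $1$ modulo $F^\infty$. Lemma \ref{proj},
applied to both filtrations, gives $F^\nu=R^{-1}L^\nu$ for all $\nu$. The
formula now follows from (\ref{leray}). \qed

{\bf Proof of theorem \ref{A}.} Assume a). By Jannsen's theorem
\cite[thm.~5.2]{J2}, the filtrations in (5) are finite and respected by
correspondences, and the action of a correspondence on $\Gr^\nu CH^j$ depends
only on its action on $H^{2j-\nu}$. They therefore define a motivic filtration
$G$ with $G^\infty=0$. Hence $F^\infty=0$ and $\cQ=\cM$, and theorem
\ref{equiv} gives c). Clearly c) implies b).

Assume b). By duality $R$ is fully faithful on $\cM$. Pure complexes split, so
(\ref{full}) holds. The hard Lefschetz maps are isomorphisms in $\MM$. Their
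inverses are thus algebraic, which is $B(k)$. Theorem \ref{B} now shows that
$F^{j+1}CH^j(X)=0$. A splitting $Rh(X)\cong\bigoplus H^i(X)[-i]$ gives cycles
$p_i$ with the properties (1)--(3). For {\it any} such cycles, lemma \ref{proj}
says that
$$\bigoplus_{i\le2j-\nu}p_iCH^j(X)=F^\nu CH^j(X)\qquad(\nu\ge0).$$
This proves (5). The case $\nu=1$ is (6), and the cases $\nu=0$ and $\nu=j+1$
give (4). So a) holds. The same equality and theorem \ref{B} prove the last
assertion. \qed

\begin{cor}\label{AJ}
Assume $B(k)$. Then $F^2CH^j(X)$ is the kernel of the Abel--Jacobi map on
$F^1CH^j(X)$ if and only if the Hodge realization
$$\Ext^1_{\MM}(\Q,H^{2j-1}(X)(j))\longrightarrow
\Ext^1_{\rm MHS}(\Q,H^{2j-1}(X)(j))$$
is injective. This holds for all $X$ and $j$ if the Hodge realization of $\MM$
is full, as Nori conjectured for $k=\C$.
\end{cor}
\dem Let $z\in F^1CH^j(X)$ be supported on $Z$, of codimension $j$. Then $z$
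factors through the fiber of $h(X)\tw j\to h(X\setminus Z)\tw j$. So its class
in $\Ext^1_{\MM}$ is, up to sign, the pull back of the extension given by
$H^{2j-1}(X\setminus Z)(j)$. The Hodge realization of this class is the
Abel--Jacobi invariant of $z$ (\cite[\S9]{J1}). Now apply theorem \ref{B} with
$\nu=1$. \qed

{\bf Example:} Let $X$ be a complex uniruled 3-fold and assume $B(\C)$. By
lemma \ref{proj} and theorem \ref{B}, the group
$\Ext^\nu_{\MM}(\Q,H^{2j-\nu}(X)(j))$ is the image of $p_{2j-\nu}CH^j(X)$ in
$CH^j(X)/F^{j+1}$, for the projectors $p_i$ of \cite{AM}. The groups
$p_iCH^j(X)$ are listed in the introduction of \cite{AM}. The cycle class and
the Abel--Jacobi map vanish on $F^2$, so nothing is divided out for $\nu\le1$.
This gives the table in our introduction.

\section{\bf Murre decompositions over different fields}

To prove theorem \ref{C} we spread out cycles, a method used for Hodge
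theoretic cycle maps by M.~Saito, by Green and Griffiths, and by Lewis (see
\cite{MS}, \cite{Lew}). This requires open varieties.

\begin{prop}\label{open}
Under the conditions of theorem \ref{A}, the map
$$CH^j(V)\longrightarrow\Hom_D(\Q,Rh(V)\tw j)$$
is bijective for every smooth variety $V$ over $k$.
\end{prop}
\dem The left side is $\Hom(\one,M)$, where $M=h(V)\tw j$ has weights $\ge0$
(\cite{Bo}). Our convention is that $[1]$ raises weights, so there are no
nonzero morphisms from weight $0$ to weights $\ge1$. Two weight decompositions
give triangles
$$M'\to P\to M,\qquad M''\to P'\to M',$$
with $P,P'\in\cM$ and with $M',M''$ of weights $\ge0$. Hence
$$\Hom(\one,P')\to\Hom(\one,P)\to\Hom(\one,M)\to0$$
is exact. As $R$ is weight exact, the same holds after applying $R$. Now use
that $R$ is fully faithful on $\cM$. \qed

\begin{lemma}\label{crit}
Assume $B(k)$ and the following condition:

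\hspace*{1em}$(*)$ if $M=h(X)\tw j$ and $\gamma:M\to M$ satisfies
$H^{-\nu}(\gamma)=0$ for all $\nu\ge1$, then every $z\in F^1CH(M)$ is killed by
a power of $\gamma$.

Then the conditions of theorem \ref{A} hold.
\end{lemma}
\dem Condition $(*)$ passes to direct summands, so it holds for all
$M\in\cM$. Apply it to $1\otimes\gamma$ on $M^\vee\otimes M$. We see that
homologically trivial endomorphisms are nilpotent. By (\ref{full}) and lifting
of idempotents, we can choose for every $M$ a decomposition $M=\bigoplus M^i$
in which $M^i$ has cohomology only in degree $i$.

For $a\le b$ apply $(*)$ to the identity of $(N^a)^\vee\otimes M^b$. It shows
that every homologically trivial morphism $N^a\to M^b$ is zero. Therefore
$G^\nu CH(M):=\bigoplus_{i\le-\nu}CH(M^i)$ is a motivic filtration, and
$G^\infty=0$. Hence $F^\infty=0$, and $cl$ is bijective by theorem \ref{B}.
\qed

{\bf Proof of theorem \ref{C}.} Let $k\subset K\subset\C$. It is enough to show
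that the conditions hold for $k$ if and only if they hold for $K$.

Suppose that they hold for $K$. Then $B(k)$ follows in the usual way, by
specializing a cycle and averaging over its Galois conjugates. Base change to
$K$ is injective on Chow groups and respects $F$. So $F^\infty=0$ over $k$, and
theorem \ref{B} applies.

Now suppose that they hold for $k$. By lemma \ref{crit} we have to check $B(K)$
and $(*)$ over $K$. Each instance involves finitely many varieties and cycles,
so we may assume that $K$ is finitely generated over $k$. Let $X$ be smooth
projective over $K$. It is the generic fiber of a smooth projective morphism
$f:V\to U$, with $U$ smooth, affine and connected over $k$.

For $B(K)$ we follow Andr\'e's deformation argument (\cite{An}). Choose a
relatively ample class. The inverses of the hard Lefschetz maps on $H^i$ of the
fibers form a flat section $\lambda$ of the local system of the cohomology of
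the fibers of $V\times_UV\to U$. Let $Z$ be a smooth projective
compactification of $V\times_UV$, and let $Z_t$ be the fiber over a closed
point $t\in U$. By $B(k)$ the class $\lambda_t$ is algebraic. By Deligne's
theorem of the fixed part it lies in the image of
$H^{2i}(Z)(i)\to H^{2i}(Z_t)(i)$. By semisimplicity and (\ref{full}) it is the
restriction of an algebraic class on $Z$. This class agrees with $\lambda$ on
all fibers, because every component of $U(\C)$ contains a point over $t$. Its
restriction to $X\times_KX$ proves $B(K)$.

For $(*)$ we extend $z$ to $V$ and $\gamma$ to $V\times_UV$. Then $\gamma$ acts
on $h(V)\in\DM$, compatibly with its actions on $CH^j(V)$ and on $Rf_*\Q$ (see
\cite{CD}). By hypothesis it acts as zero on $R^bf_*\Q$ for $b<2j$, and the
section of $R^{2j}f_*\Q(j)$ defined by $z$ vanishes. By comparison with \'etale
cohomology, both statements hold on all components of $U(\C)$.

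The Leray spectral sequence of $f$ now shows that some power $\gamma^n$ is zero
on $H^i(V)$ for all $i<2j$ and kills the class of $z$ in $H^{2j}(V)(j)$. Hence
the class of $\gamma^nz$ in $\Hom_D(\Q,Rh(V)\tw j)$ lies in $L^1$, and
$\gamma^n$ maps $L^\nu$ into $L^{\nu+1}$ for all $\nu\ge1$. The filtration $L$
is finite, so $\gamma^Nz$ has class zero for large $N$. By proposition
\ref{open} we get $\gamma^Nz=0$ in $CH^j(V)$, and therefore in $CH^j(X)$. \qed

\end{document}
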